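\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bp}{(B^\alpha_{p,\theta})'}
\newcommand{\BR}{B^\alpha_{p,\theta}(\R^d)}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\st}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\pf}{\medskip\noindent\textit{Proof.}\ }
\allowdisplaybreaks

\begin{document}
\title{Domains admitting extension of functions from nonisotropic Nikolskii--Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonisotropic Nikolskii and Besov spaces on a bounded domain $D\subset\R^d$ that are defined by averaged moduli of continuity along the coordinate axes. For every smoothness vector $\alpha$ and all $1\le p<\infty$, $1\le\theta\le\infty$, we give geometric conditions under which these spaces are the restrictions to $D$ of the usual spaces on $\R^d$. The conditions are necessary whenever $D$ has a certain separation property. All bounded finitely connected plane domains have this property, so for them the extension problem is solved completely, and the answer does not depend on $\theta$. For an arbitrary bounded domain we show that extension, when possible, is performed by one linear operator independent of $p$ and $\theta$, and that its possibility may depend on $\theta$.
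\end{abstract}

Key words: nonisotropic Nikolskii--Besov spaces, extension domain, local polynomial approximation, inner uniform domain, subhyperbolic domain

\section*{Introduction}

This paper asks on which domains every function of an intrinsically defined nonisotropic Nikolskii or Besov space extends to $\R^d$ without loss of smoothness.

Let $d\ge2$, $\alpha\in(0,\infty)^d$, $1\le p<\infty$, $1\le\theta\le\infty$ and $l_j=[\alpha_j]+1$. For a domain $D\subset\R^d$ the space $\Bp(D)$ has the norm
$$
\|f\|'=\max\Bigl(\|f\|_{L_p(D)},\ \max_j\bigl\|t^{-\alpha_j}\Omega'_j(f,t)\bigr\|_{L_\theta((0,\infty),dt/t)}\Bigr),
$$
$$
\Omega'_j(f,t)=\Bigl(\frac1{2t}\int_{|\xi|\le t}\|\Delta^{l_j}_{\xi e_j}f\|^p_{L_p(D_{l_j\xi e_j})}\,d\xi\Bigr)^{1/p},
$$
where $D_h=\{x:[x,x+h]\subset D\}$. For $\theta=\infty$ this is the Nikolskii space $(H_p^\alpha)'(D)$. We call $D$ an \emph{extension domain} (for $\alpha,p,\theta$) if every $f\in\Bp(D)$ is the restriction of a function from $\BR$. Kudryavtsev [1, Theorem 2.1.1] constructed a bounded linear extension operator for bounded domains of so-called $\alpha$-type; for an isotropic variant see [2]. Here that sufficient condition is replaced by a criterion.

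Put
$$
s=\max_j\alpha_j,\qquad \gamma=s\Bigl(1-\sum_{j=1}^d\frac{l_j-1+1/p}{\alpha_j}\Bigr),\qquad p'=\frac p{p-1},
$$
and measure distances by $\rho(x,y)=\max_j|x_j-y_j|^{\alpha_j/s}$. In 1.3 we attach two geometric exponents to $D$. The exponent $\beta(D)$ controls the number of narrow passages between two points, and $\kappa(D)$ is the codimension of the slits of $D$. The main result (Theorem 4.1.1) says that a bounded finitely connected plane domain is an extension domain if and only if
$$
\begin{cases}\beta(D)<\gamma p'&\text{when }\gamma>0,\\
D\text{ is inner uniform and }\kappa(D)>sp&\text{when }\gamma\le0.\end{cases}
$$
In every dimension these conditions are sufficient for all bounded domains, and necessary for those with the separation property of 1.3. Among the latter domains, extension holds for all $p$ and $\theta$ exactly when $D$ is uniform in the metric $\rho$. Domains of $\alpha$-type are uniform, so the theorem of [1] is a special case. For fixed $p$ there are extension domains that are not uniform (see 4.2). We do not obtain a geometric criterion for domains without the separation property. For them we prove an analytic criterion and several necessary conditions (see 3.1), and Example 4.2.3 shows that any criterion must involve $\theta$.

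Extension theorems for Sobolev, Besov and Triebel--Lizorkin spaces under conditions of uniformity type, isotropic or not, can be found in [3]--[7]. Traces on regular sets are described by local approximations in [3], [8], and the necessity of regularity for isotropic spaces is proved in [9], [10]. The closest results to ours are the descriptions of simply or finitely connected plane extension domains for isotropic spaces: $W^1_2$ in [11], [5]; $W^m_p$ with $p>2$ in [13]--[15]; $W^1_p$ with $1<p<2$ in [16]; and Haj\l asz-type spaces with $s\le1$, $sp\ge2$ in [17]. The exponent $(sp-2)/(p-1)$ of [17] is our $\gamma p'$ for $\alpha=(s,s)$, $s<1$. We know of no earlier criterion for the spaces considered here, even when $\alpha_1=\alpha_2$.

Several ideas are borrowed. The operator in 1.2 is a variant of those in [1], [3], [8], and the chains in \S\,2 follow [5], [14]. Separation properties were used to prove necessity in [12], [13], and polynomial test functions attached to separating squares in [15]. Two-sided boundary points of Sobolev extension domains are studied in [18]. Theorem 3.1.2 is a stability argument in the spirit of [19], and Example 4.2.3 is modelled on the removable sets of [20].

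There are four sections. The first collects the tools, the second gives sufficient conditions, the third gives necessary conditions, and the fourth contains the criterion and examples.

\section*{\S\,1. Preliminaries and auxiliary statements}

\textbf{1.1.} We begin with notation and with facts about polynomials and differences. Put
$$
a_j=\frac s{\alpha_j}\ge1,\quad N=\sum_ja_j,\quad M=\sum_ja_j(l_j-1),\quad \eta=\min\bigl(s,\min_j(a_jl_j-s)\bigr)>0 .
$$
Then $\gamma=s-M-N/p$. For an index with $a_j=1$ we have $s<l_j$ and $M\ge l_j-1$. Hence
\begin{equation}\tag{1.1.1}\gamma<1-1/p .\end{equation}
In particular, $\gamma>0$ forces $p>1$ and $\gamma p'<1$.

All distances and diameters refer to the metric $\rho$. The open ball $Q=Q(x,r)$ is the box with half-sides $r^{a_j}$, its measure is $2^dr^N$, and $TQ=Q(x,Tr)$. Balls of radius $Tr$ with $r$-separated centres overlap at most $C(T)$ times; we use this freely. Fix $\varphi\in C_0^\infty(Q(0,2))$ with $0\le\varphi\le1$ and $\varphi=1$ near $\overline{Q(0,1)}$. Put $\varphi_{x,r}(y)=\varphi\bigl(((y_j-x_j)r^{-a_j})_j\bigr)$, so that $|\partial^\mu\varphi_{x,r}|\le C_\mu r^{-(a,\mu)}$.

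Throughout, $D$ is a bounded domain. The dilations $x\mapsto(\tau^{a_j}x_j)_j$ multiply $\rho$ by $\tau$ and change our norms to equivalent ones, so in the proofs we assume $\diam D=1$. Let $\delta(x)=\rho(x,\R^d\setminus D)$, and let $D(x,r)$ be the component of $D\cap Q(x,r)$ containing $x$. The constants $C,c$ and those implied by $\lesssim$, $\asymp$ depend only on $D,\alpha,p,\theta$ and on fixed exponents.

Write $\langle t\rangle=\max(t,1/t)$. Since $\langle R/r\rangle\le\langle2^kR\rangle\langle2^kr\rangle$, we have
\begin{equation}\tag{1.1.2}
\sum_{k\in\mathbb Z}\langle2^kR\rangle^{-\eps}\langle2^kr\rangle^{-\eps'}\lesssim\langle R/r\rangle^{-\eps},\qquad0<\eps<\eps'.
\end{equation}

Let $\cP$ be the space of polynomials of degree less than $l_j$ in $x_j$ for every $j$.

\st{Lemma 1.1.1} Let $P\in\cP$, $Q=Q(x,r)$, $T\ge1$, and let $A\subset Q$ satisfy $|A|\ge c|Q|$. Then, with constants depending also on $c$ and $\mu$,
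$$
\|P\|_{L_\infty(TQ)}\lesssim T^M\|P\|_{L_\infty(Q)},\qquad
\|\partial^\mu P\|_{L_\infty(Q)}\lesssim r^{-(a,\mu)-N/p}\|P\|_{L_p(A)} .
$$

\pf By dilation we may take $Q=Q(0,1)$. The first bound follows by expanding $P$ in monomials. The second holds because $|\{y\in Q:|P(y)|\le\tau\}|\to0$ as $\tau\to0$, uniformly on the compact unit sphere of $\cP$. $\square$

\medskip
For an open set $G$ put
$$
\omega(f,G,t)=\Bigl(\sum_jt^{-a_j}\int_{|\xi|\le t^{a_j}}\|\Delta^{l_j}_{\xi e_j}f\|^p_{L_p(G_{l_j\xi e_j})}d\xi\Bigr)^{1/p},
$$
and let $v_0(f)=\|f\|_{L_p(D)}$ and $v_k(f)=2^{ks}\omega(f,D,2^{-k})$ for $k\ge1$. The function $t\,\Omega_j'(f,t)^p$ increases in $t$, and $\Omega'_j(f,t)\lesssim\|f\|_{L_p(D)}$. Therefore $\|f\|'\asymp\|v(f)\|_{\ell_\theta}$. By Fatou's lemma, $\Bp(D)$ is complete. In $\BR$ we use the norm
$$
\|F\|=\|F\|_{L_p}+\bigl\|(2^{ks}\Omega(F,2^{-k}))_{k\ge0}\bigr\|_{\ell_\theta},\quad
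\Omega(F,t)=\max_j\sup_{|\xi|\le t^{a_j}}\|\Delta^{l_j}_{\xi e_j}F\|_{L_p(\R^d)} .
$$
It is equivalent to the norms involving derivatives that are used in [1] (see [21]). Recall that $\Omega(F,2t)\lesssim\Omega(F,t)$ and that, for $f\in C^\infty(G)$,
\begin{equation}\tag{1.1.3}
\|\Delta^{l_j}_{\xi e_j}f\|_{L_p(G_{l_j\xi e_j})}\le\min\bigl(2^{l_j}\|f\|_{L_p(G)},\ |\xi|^{l_j}\|\partial_j^{l_j}f\|_{L_p(G)}\bigr).
\end{equation}
If $V$ is a component of $D\cap Q(x,2r)$ and $r\le1$, then $\varphi_{x,r}\chi_V\in C^\infty(D)$, and (1.1.3) gives
\begin{equation}\tag{1.1.4}
v_k(\varphi_{x,r}\chi_V)\lesssim r^{-s}|V|^{1/p}\langle2^kr\rangle^{-\eta}.
\end{equation}

The next lemma concerns boxes only. It is contained in Lemma 1.1.2 and Theorem 1.3.7 (with $\lambda=0$) of [1].

\st{Lemma 1.1.2} Let $Q$ be a ball of radius $r$, let $2r\le t\le4r$, and let $p<q<\infty$ satisfy $N/p-N/q<s$. Then
\begin{gather}
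\inf_{P\in\cP}\|f-P\|_{L_p(Q)}\lesssim\omega(f,Q,t),\qquad f\in L_p(Q),\tag{1.1.5}\\
\inf_{P\in\cP}\|F-P\|_{L_q(Q)}\lesssim r^{s-N/p+N/q}\|F\|,\qquad F\in\BR.\tag{1.1.6}
\end{gather}

\bigskip\noindent
\textbf{1.2.} Here we construct the extension operator. Call $D$ \emph{regular} if $|D\cap Q(x,r)|\gtrsim r^N$ for $x\in D$ and $0<r\le1$. Let $X_k$ be a maximal $2^{-k}$-separated subset of $D$, and put $\cE(f,Q)=\inf_{P\in\cP}\|f-P\|_{L_p(D\cap Q)}$. Define
$$
u_0(f)=\|f\|_{L_p(D)},\qquad u_k(f)=2^{ks}\Bigl(\sum_{x\in X_k}\cE\bigl(f,Q(x,8\cdot2^{-k})\bigr)^p\Bigr)^{1/p},\quad k\ge1 .
$$
Each $u_k$ and each $v_k$ is a continuous seminorm on $L_p(D)$. By (1.1.5),
\begin{equation}\tag{1.2.1}
u_k(F|_D)+v_k(F|_D)\lesssim2^{ks}\Omega(F,2^{-k}),\qquad F\in L_p(\R^d),\ k\ge1.
\end{equation}

\st{Lemma 1.2.1} Let $D$ be regular. There are linear operators $G_k:L_1(D)\to C_0^\infty(\R^d)$, $k\ge0$, depending only on $D$ and $\alpha$, such that for $f\in L_p(D)$
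\begin{gather}
\|\partial^\mu G_kf\|_{L_q(\R^d)}\le C_\mu2^{k((a,\mu)+N/p-N/q-s)}u_k(f),\qquad q\in\{p,\infty\},\tag{1.2.2}\\
\Bigl\|f-\sum_{m\le k}G_mf\Bigr\|_{L_p(D)}\lesssim2^{-ks}u_k(f).\tag{1.2.3}
\end{gather}

\pf Let $t=2^{-k}$. Order $X_k$ and put $\psi_{k,x}=\varphi_{x,t}\prod_{x'<x}(1-\varphi_{x',t})$. These functions sum to $1$ on $D$, are supported in $Q(x,2t)$, and satisfy $|\partial^\mu\psi_{k,x}|\le C_\mu t^{-(a,\mu)}$.

Let $\Pi_{k,x}$ be the orthogonal projection onto $\cP$ in $L_2(D\cap Q(x,t))$. By regularity and Lemma 1.1.1, the elements of an orthonormal basis of $\cP$ are $O(t^{-N/2})$ on $Q(x,8t)$. So $\Pi_{k,x}$ is defined on $L_1$, and for every $P\in\cP$
$$
\|\Pi_{k,x}f-P\|_{L_\infty(Q(x,8t))}\lesssim t^{-N/p}\|f-P\|_{L_p(D\cap Q(x,t))}.
$$
Put $G_0f=\sum_x\psi_{0,x}\Pi_{0,x}f$, and for $k\ge1$ put
$$
G_kf=\sum_{x\in X_k}\sum_{y\in X_{k-1}}\psi_{k,x}\psi_{k-1,y}(\Pi_{k,x}f-\Pi_{k-1,y}f).
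$$
The case $k=0$ of the lemma is clear. For $k\ge1$, a nonzero term has $\rho(x,y)<6t$, so $Q(y,2t)\subset Q(x,8t)$. Comparing both projections with a best approximation on $D\cap Q(x,8t)$, we see that their difference is $O(t^{-N/p}\cE(f,Q(x,8t)))$ on $Q(x,2t)$. Lemma 1.1.1 and the Leibniz rule give (1.2.2). On $D$ we have $\sum_{m\le k}G_mf=\sum_x\psi_{k,x}\Pi_{k,x}f$, and the same comparison gives (1.2.3). $\square$

\medskip
From (1.2.2), (1.1.3) and (1.2.1) we obtain, for all $k,m\ge0$,
\begin{equation}\tag{1.2.4}
2^{ks}\Omega(G_mf,2^{-k})+u_k(G_mf)+v_k(G_mf)\lesssim2^{-\eta|k-m|}u_m(f).
\end{equation}
Together with (1.2.2), (1.2.3) and Young's inequality for sequences, this proves the following.

\st{Proposition 1.2.2} If $D$ is regular and $u(f)\in\ell_\theta$, then the series $Ef=\sum_kG_kf$ converges in $L_p(\R^d)$, $Ef|_D=f$, and $\|Ef\|\lesssim\|u(f)\|_{\ell_\theta}$.

\medskip
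We also need a lower bound for $\cE$.

\st{Lemma 1.2.3} Let $Q$ be a ball of radius $t$, and let $A_0,A_1\subset D\cap Q$ have measure $\gtrsim t^N$. If $f=0$ on $A_0$ and $f=P_1\in\cP$ on $A_1$, then $\cE(f,Q)\gtrsim t^{N/p}\|P_1\|_{L_\infty(Q)}$.

\pf For any $P\in\cP$, Lemma 1.1.1 bounds both $\|P\|_{L_\infty(Q)}$ and $\|P-P_1\|_{L_\infty(Q)}$ by $Ct^{-N/p}\|f-P\|_{L_p(D\cap Q)}$. $\square$

\bigskip\noindent
\textbf{1.3.} We now describe the classes of domains. Curves are understood to lie in $D$. Let $\lambda(x,y)$ be the infimum of the diameters of curves joining $x$ and $y$. It is a metric, and $\lambda\ge\rho$.

The domain $D$ is \emph{inner uniform} if any $x,y\in D$ are joined by a curve $\Gamma$ with
\begin{equation}\tag{1.3.1}
\diam\Gamma\le C\lambda(x,y),\qquad\min(\rho(x,z),\rho(y,z))\le C\delta(z)\quad(z\in\Gamma).
\end{equation}
It is \emph{uniform} if in addition $\lambda\le C\rho$.

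For a curve $\Gamma$, let $n(\Gamma,r)$ be the largest cardinality of an $r$-separated subset of $\{z\in\Gamma:r\le\delta(z)\le2r\}$. Let $\beta(D)\in[0,\infty]$ be the infimum of those $\beta\ge0$ for which, with some $C$, any $x,y\in D$ are joined by a curve with
\begin{equation}\tag{1.3.2}
\diam\Gamma\le C\rho(x,y),\qquad n(\Gamma,r)\le C(1+\rho(x,y)/r)^\beta\quad(r>0).
\end{equation}
This is a scale-by-scale form of the subhyperbolicity condition of [22], [14].

Consider the open sets
$$
\Sigma(t,r)=\{x\in D:\ \rho(x,y)<t\text{ and }\lambda(x,y)>r\text{ for some }y\in D\}.
$$
Let $\kappa(D)\in[0,\infty]$ be the supremum of those $\kappa\ge0$ for which, with some $C$,
\begin{equation}\tag{1.3.3}
|\Sigma(t,r)\cap Q(z,r)|\le C(t/r)^\kappa r^N\qquad(z\in\R^d,\ 0<t\le r).
\end{equation}
In a uniform domain $\Sigma(t,r)$ is empty for $r\ge Ct$, so $\kappa(D)=\infty$.

Finally, $D$ has the \emph{separation property} if any $x,y\in D$ are joined by a curve $\Gamma$ such that $\diam\Gamma\le C\lambda(x,y)$ and, for each $z\in\Gamma$, the ball $Q(z,C\delta(z))$ meets every curve joining $x$ and $y$. Inner uniform domains obviously have this property.

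For comparison we recall the definition from [1]. The cells of generation $k$ are the open dyadic boxes with sides $2^{-[k/\alpha_j]}$. A domain is of $\alpha$-type if the following two conditions hold for all large $k$.

(i) Within a bounded number of cells from any cell meeting $D$ there is a cell contained in $D$.

(ii) Any two cells contained in $D$, with indices $\nu,\nu'\in\mathbb Z^d$, are joined by a chain of at most $C\|\nu-\nu'\|_\infty$ steps. Each step joins two cells with a common face, and the interior of the union of their closures lies in $D$.

\st{Lemma 1.3.1} Bounded domains of $\alpha$-type and bounded regular convex domains are uniform.

\pf It suffices to find points $z(x,r)$, for $x\in D$ and $0<r\le\diam D$, with the following property. If $\rho(x,y)\le r$ and $r/2\le r'\le r$, then $z(x,r)$ and $z(y,r')$ are joined by a curve in $Q(x,Cr)$ on which $\delta\ge cr$. Indeed, given $x\ne y$, take $r=\rho(x,y)$ and concatenate these curves along the sequence
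$$
x,\dots,z(x,r/2),\ z(x,r),\ z(y,r),\ z(y,r/2),\dots,y.
$$

For a domain of $\alpha$-type, let $z(x,r)$ be the centre of a cell given by (i), of a generation $k$ with $2^{-k/s}\asymp r$. To join two such points, pass to a cell of the finer generation inside the coarser cell, and then follow the centres of the chain given by (ii).

For a regular convex domain, $D\cap Q(x,r)$ is convex and has measure $\gtrsim r^N$. It therefore contains a ball $Q(z(x,r),cr)$, and straight segments serve as the curves. $\square$

\st{Proposition 1.3.2} For every $\alpha$, a bounded finitely connected plane domain has the separation property.

\pf Let $K=\widehat{\mathbb C}\setminus D$ and let $x\ne y$ be points of $D$. We use Eilenberg's theorem [23]: a compact set $A\subset\widehat{\mathbb C}\setminus\{x,y\}$ does not separate $x$ from $y$ if and only if $\Phi(z)=(z-x)/(z-y)$ has a continuous logarithm on $A$.

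Fix $k_0$, depending only on $D$, such that a closed ball of radius $3\cdot2^{-k_0}$ meets at most one component of $K$. Take a curve $\Gamma_0$ joining $x$ and $y$ with $\Lambda=\diam\Gamma_0\le2\lambda(x,y)$, and put $O=\widehat{\mathbb C}\setminus Q(x,2\Lambda)$. Choose $k_1\ge k_0$ with $3\cdot2^{-k_1}<\min_{\Gamma_0}\delta$. Let $Y_k$ be a finite $2^{-k-1}$-net in $\partial D$. Let $\mathcal F$ be the finite family of closed balls $Q=\overline{Q(w,2^{-k})}$, with $k_0\le k\le k_1$ and $w\in Y_k$, for which some curve joining $x$ and $y$ misses the closed ball $3Q$. All balls with $k=k_1$ belong to $\mathcal F$.

We claim that $\Phi$ has a continuous logarithm on $A=K\cup O\cup\bigcup\mathcal F$. It has one, say $\phi$, on the union of $K$, $O$ and those balls of $\mathcal F$ that miss $\Gamma_0$. For $Q\in\mathcal F$ it also has a logarithm $\phi_Q$ on $K\cup3Q$, which we normalize to equal $\phi$ at the centre of $Q$. Two logarithms that agree at one point of a connected set agree on the whole set. This has three consequences.

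First, $\phi_Q=\phi$ on $K\cap3Q$, since this set lies in one component of $K$.

Second, let $Q,Q'\in\mathcal F$ intersect, with $Q'$ not the larger. Then $Q'\subset3Q$, and $\phi_Q=\phi=\phi_{Q'}$ at the centre of $Q'$. Hence $\phi_Q=\phi_{Q'}$ on $Q'$.

Third, let $Q\in\mathcal F$ meet $O$. If $Q$ also met $\Gamma_0$, its radius would be at least $\Lambda/2$ and $3Q$ would contain $x$, which is impossible. So $Q$ misses $\Gamma_0$, and $\phi_Q=\phi$ on $Q$.

Thus $\phi|_{K\cup O}$ and the functions $\phi_Q|_Q$ agree on overlaps, which proves the claim.

Consequently some curve $\Gamma$ joins $x$ and $y$ outside $A$. It has $\diam\Gamma\le8\lambda(x,y)$. Let $z\in\Gamma$. If $\delta(z)>2^{-k_0-1}$, then $Q(z,C\delta(z))\supset D$. Otherwise choose $k\ge k_0$ with $2^{-k-2}<\delta(z)\le2^{-k-1}$. We have $k<k_1$, because $z$ lies in no ball of level $k_1$. Now $z\in Q=\overline{Q(w,2^{-k})}$ for some $w\in Y_k$, so $Q\notin\mathcal F$. Hence $3Q$, which lies in $Q(z,16\delta(z))$, meets every curve joining $x$ and $y$. $\square$

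\section*{\S\,2. Sufficient conditions for extension}

\textbf{2.1.} In this subsection we prove the extension theorem, in every dimension. It rests on the inequality
\begin{equation}\tag{2.1.1}
u_n(f)\le C\sum_{k\ge0}2^{-\eps|k-n|}v_k(f),\qquad n\ge0 .
\end{equation}

\st{Theorem 2.1.1} Let $D\subset\R^d$ be a bounded domain satisfying one of the conditions

(A) $\gamma>0$ and $\beta(D)<\gamma p'$;

(B) $D$ is inner uniform and $\kappa(D)>sp$.

\noindent Then $D$ is regular, and (2.1.1) holds with some $C,\eps>0$ for all $f\in L_p(D)$. For every $1\le\theta\le\infty$, the operator $E$ is a bounded linear extension operator from $\Bp(D)$ to $\BR$.

\pf The last assertion follows from the first two by Young's inequality and Proposition 1.2.2. In case (A) fix $\beta<\gamma p'$ satisfying (1.3.2); then $\beta<1$ by (1.1.1). In case (B) fix $\kappa>sp$ satisfying (1.3.3).

\emph{Whitney balls.} For $m\ge0$ let $\cW_m$ consist of the balls of radius $2^{-m-4}$ centred at the points of a maximal $2^{-m-4}$-separated subset of $\{2^{-m-1}<\delta\le2^{-m}\}$. These balls cover $D$. For $W\in\cW_m$ we have $5W\subset D$, and $7\cdot2^{-m-4}<\delta<17\cdot2^{-m-4}$ on $W$. So if $W$ meets $W'\in\cW_{m'}$, then $|m-m'|\le1$ and $W'\subset5W$. Let $\cW_m(\Gamma)$ be the set of balls of $\cW_m$ meeting $\Gamma$. For a curve satisfying (1.3.2),
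\begin{equation}\tag{2.1.2}
\#\cW_m(\Gamma)\lesssim\sum_{i=0}^2n(\Gamma,2^{-m-i})\lesssim(1+2^m\rho(x,y))^\beta .
\end{equation}

Let $P_W\in\cP$ be a best approximation to $f$ in $L_p(5W)$, and put $\cE_W=\cE(f,5W)$. By (1.1.5),
\begin{equation}\tag{2.1.3}
\Bigl(\sum_{W\in\cW_m}\cE_W^p\Bigr)^{1/p}\lesssim2^{-ms}v_m(f).
\end{equation}
For each $x\in D$ choose, measurably, a Whitney ball $W(x)\ni x$. If $\Gamma$ joins $x$ and $y$, then $W(x)$ and $W(y)$ are linked by a chain of distinct balls that meet $\Gamma$, in which consecutive balls intersect. For consecutive balls $V,V'$ we have $\|P_V-P_{V'}\|_{L_p(V')}\le\cE_V+\cE_{V'}$. Lemma 1.1.1 then gives
\begin{equation}\tag{2.1.4}
|P_{W(x)}(x)-P_{W(y)}(x)|\lesssim\sum_m\sum_{V\in\cW_m(\Gamma)}(1+2^m\rho(x,V))^M2^{mN/p}\cE_V .
\end{equation}

\emph{Regularity.} It suffices to find, for $x\in D$ and $r\le1/6$, a point $z$ with $\rho(x,z)\lesssim r$ and $\delta(z)\gtrsim r$.

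In case (B), join $x$ to a point at distance more than $1/3$ by a curve satisfying (1.3.1), and take $z$ on it with $\rho(x,z)=r$.

In case (A), take $y\in D$ with $\rho(x,y)=r$ and a curve satisfying (1.3.2). Suppose that $\delta\le\tau r$ on this curve, where $\tau<1$. The triangle inequality along a chain and (2.1.2) give
$$
r\le\sum_{2^{-m}<4\tau r}2^{-m-3}\,\#\cW_m(\Gamma)\lesssim\tau^{1-\beta}r .
$$
This is impossible for small $\tau$, so the curve contains the required point.

\emph{Reduction of} (2.1.1). Let $n\ge1$, $t=2^{-n}$ and $Q_y=Q(y,8t)$ for $y\in X_n$. By (1.1.5), the balls $Q_y\subset D$ contribute at most $Cv_{\max(n-4,0)}(f)$ to $u_n(f)$. Let $Y$ be the set of the remaining $y$. For $y\in Y$ we have $\delta<16t$ on $Q_y$, so (2.1.3) gives
$$
\Bigl(\sum_{y\in Y}\int_{D\cap Q_y}|f(x)-P_{W(x)}(x)|^pdx\Bigr)^{1/p}\lesssim t^s\sum_{m\ge n-6}2^{-(m-n)s}v_m(f).
$$
It remains to choose polynomials $P_y\in\cP$ such that
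$$
J=\Bigl(\sum_{y\in Y}\int_{D\cap Q_y}|P_{W(x)}(x)-P_y(x)|^pdx\Bigr)^{1/p}\lesssim t^s\sum_m2^{-\eps|m-n|}v_m(f).
$$

\emph{Case} (A). Put $P_y=P_{W(y)}$, and join $x\in D\cap Q_y$ to $y$ by a curve satisfying (1.3.2). The balls of $\cW_m(\Gamma)$ lie in $Q(y,Ct)$, and they exist only for $m\ge n-C$. By (2.1.4), (2.1.2) and H\"older's inequality,
$$
|P_{W(x)}(x)-P_y(x)|\lesssim\sum_{m\ge n-C}2^{(m-n)(M+\beta/p')}2^{mN/p}\Bigl(\sum_{V\in\cW_m,\ V\subset Q(y,Ct)}\cE_V^p\Bigr)^{1/p}.
$$
Integrate, sum over $y$ by Minkowski's inequality, and apply (2.1.3). This gives
$$
J\lesssim t^s\sum_{m\ge n-C}2^{-(m-n)(\gamma-\beta/p')}v_m(f),
$$
and $\gamma-\beta/p'>0$.

\emph{Case} (B). Choose $y^*$ with $\rho(y,y^*)\le t$ and $\delta(y^*)\gtrsim t$, and put $P_y=P_{W(y^*)}$. Join $x\in D\cap Q_y$ to $y^*$ by a curve satisfying (1.3.1). Let $V\in\cW_m(\Gamma)$ and $z\in V\cap\Gamma$. Either $\rho(x,z)\lesssim2^{-m}$ or $\rho(y^*,z)\lesssim2^{-m}$. In the second case $t\lesssim\delta(y^*)\lesssim2^{-m}$, so again $\rho(x,z)\lesssim2^{-m}$. Thus $x\in C_1V$ for a fixed $C_1$.

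Also $2^{-m-2}<\delta(z)\le16t+C\lambda(x,y^*)$. Hence, for a small fixed $c$, the inequality $c2^{-m}\ge9t$ implies $\lambda(x,y^*)>c2^{-m}$. Put $A_m=\Sigma(9t,c2^{-m})$ if $c2^{-m}\ge9t$, and $A_m=D$ otherwise. Then $x\in A_m$, and (2.1.4) gives
$$
|P_{W(x)}(x)-P_y(x)|\lesssim\sum_m\sum_{V\in\cW_m}\chi_{A_m\cap C_1V}(x)\,2^{mN/p}\cE_V .
$$
The right side does not depend on $y$. For fixed $m$ the balls $C_1V$ have bounded overlap, and $|A_m\cap C_1V|\lesssim\min(1,2^{m-n})^\kappa2^{-mN}$ by (1.3.3). Minkowski's inequality and (2.1.3) yield
$$
J\lesssim t^s\sum_m\min(1,2^{m-n})^{\kappa/p}\,2^{(n-m)s}v_m(f).
$$
This is the required bound, with $\eps=\min(s,\kappa/p-s)$. $\square$

\medskip
By Lemma 1.3.1, domains of $\alpha$-type satisfy (B) for every $p$. So Theorem 2.1.1 contains the extension theorem of [1].

\section*{\S\,3. Necessary conditions for extension}

\textbf{3.1.} This subsection treats arbitrary bounded domains. If $D$ is an extension domain, then by the open mapping theorem every $f\in\Bp(D)$ has an extension $F$ with $\|F\|\lesssim\|f\|'$.

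\st{Lemma 3.1.1} If $D$ is an extension domain, then $|D(x,r)|\gtrsim r^N$ for $x\in D$ and $0<r\le1$. In particular, $D$ is regular.

\pf Every point of $D$ lies on a curve $\Gamma$ of diameter greater than $2/3$. Put
$$
\sigma=\inf\{r^{-N}|D(x,r)|:\ x\in\Gamma,\ 0<r\le1/3\}.
$$
Since $\Gamma$ is a compact subset of $D$, we have $\sigma>0$. It suffices to bound $\sigma$ from below independently of $\Gamma$.

Let $x\in\Gamma$, $r\le1/3$, $n=\dim\cP+1$ and $r'=r/(8n)$. Follow $\Gamma$ from $x$ until the distance from $x$ first equals $r/2$. On this arc choose points $x_1,\dots,x_n$ with $\rho(x,x_i)=ir/(2n)$. The sets $D(x_i,2r')$ are disjoint and lie in $D(x,r)$. The sets $A_i=D(x_i,r')$ satisfy $|A_i|\gtrsim\sigma r^N$.

Since $n>\dim\cP$, there are numbers $c_i$ with $\max|c_i|=1$ such that $\sum_ic_i|A_i|^{-1}\int_{A_i}P=0$ for all $P\in\cP$. Put $f=\sum_ic_i\varphi_{x_i,r'}\chi_{D(x_i,2r')}$. Then $f=c_i$ on $A_i$, and by (1.1.4) it has an extension with $\|F\|\lesssim r^{-s}|D(x,r)|^{1/p}$. Take $q$ and $P$ as in (1.1.6) for the ball $Q(x,r)$. Then
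$$
1\le\sum_ic_i^2=\sum_i\frac{c_i}{|A_i|}\int_{A_i}(F-P)\lesssim(\sigma r^N)^{-1/q}\,r^{N/q-N/p}|D(x,r)|^{1/p}.
$$
Taking the infimum over $x$ and $r$ gives $\sigma^{1/q}\lesssim\sigma^{1/p}$. Since $q>p$, it follows that $\sigma\gtrsim1$. $\square$

\st{Theorem 3.1.2} For a bounded domain $D\subset\R^d$ and given $\alpha,p,\theta$, the following are equivalent:

1) $D$ is an extension domain;

2) $D$ is regular, and (2.1.1) holds with some $C,\eps>0$ for all $f\in\Bp(D)$;

3) $D$ is regular, and $E$ is a bounded extension operator from $\Bp(D)$ to $\BR$.

\noindent If they hold for $\theta$, they hold for every $\theta_1\in[1,\theta]$.

\pf Proposition 1.2.2 shows that 2) implies 3), and 3) implies 1) trivially. Condition 2) passes to smaller $\theta$, because the space becomes smaller.

Assume 1). Then $D$ is regular by Lemma 3.1.1, and (1.2.1) gives
$$
\|u(g)\|_{\ell_\theta}\le C_0\|v(g)\|_{\ell_\theta},\qquad g\in\Bp(D).
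$$
Fix $f\in\Bp(D)$, $n\ge0$ and $0<\eps\le\eta/2$. Put $w_k=2^{-\eps|k-n|}$ and $g=\sum_mw_mG_mf|_D$. By (1.2.4), $g\in\Bp(D)$. In $L_p(D)$ we have
$$
g-w_kf=\sum_m(w_m-w_k)G_mf,\qquad|w_m-w_k|\le\eps|m-k|2^{\eps|m-k|}w_m .
$$
Since $u_k$ and $v_k$ are continuous seminorms, (1.2.4) gives
$$
|u_k(g)-w_ku_k(f)|+|v_k(g)-w_kv_k(f)|\le C\eps\sum_m|m-k|2^{-\eta|m-k|/2}w_mu_m(f).
$$
The $\ell_\theta$-norm of the right side is at most $C_1\eps\|wu(f)\|_{\ell_\theta}$, where $C_1$ does not depend on $\eps$, $n$ or $f$. Therefore
$$
\|wu(f)\|_{\ell_\theta}\le C_0\|wv(f)\|_{\ell_\theta}+(1+C_0)C_1\eps\|wu(f)\|_{\ell_\theta}.
$$
The left side is finite. Choosing $\eps$ with $(1+C_0)C_1\eps\le1/2$, we get $u_n(f)\le2C_0\|wv(f)\|_{\ell_1}$, which is (2.1.1). $\square$

\medskip
Inequality (2.1.1) remains true when $\eps$ is decreased. For the rest of \S\,3 we fix $\eps$ in it so that $\eps<\eta_1=\min(\eta,1/(2p))$, and also $\eps<\min(\gamma,1-\gamma)$ if $\gamma>0$.

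\st{Theorem 3.1.3} Every bounded extension domain has $\kappa(D)>sp$. If $sp\ge N$, then also $\lambda\lesssim\rho$.

\pf We prove (1.3.3) with $\kappa=(s+\eps)p$. By monotonicity in $t$ and a covering argument, it suffices to estimate $|\Sigma(t,r)\cap Q(z,r/16)|$ for $r<1$ and $t=2^{-k}\le r/16$.

By Lemma 3.1.1, only a bounded number of components of $D\cap Q(z,r/2)$ meet $Q(z,r/16)$. Let $V$ be one of them, and put $f=\varphi_{z,r/4}\chi_V$. By (2.1.1), (1.1.4) and (1.1.2),
$$
u_k(f)\lesssim r^{N/p-s}(t/r)^\eps .
$$
Let $x\in\Sigma(t,r)\cap Q(z,r/16)\cap V$, and choose $y$ with $\rho(x,y)<t$ and $\lambda(x,y)>r$. Then $y\notin V$, since $\diam V\le r$. So $f=1$ on $D(x,t)$ and $f=0$ on $D(y,t)$. If $x'\in X_k$ and $\rho(x,x')<t$, then Lemmas 3.1.1 and 1.2.3 give $\cE(f,Q(x',8t))^p\gtrsim t^N$. Summing over such $x'$, we obtain
$$
|\Sigma(t,r)\cap Q(z,r/16)\cap V|\lesssim t^{sp}u_k(f)^p\lesssim(t/r)^{\kappa}r^N .
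$$

Now let $sp\ge N$, so that $\kappa>N$. Suppose that $t=\rho(x,y)>0$ and $\Lambda=\lambda(x,y)>8t$. Then $D(x,t)\subset\Sigma(2t,\Lambda/2)\cap Q(x,\Lambda/2)$. Hence $t^N\lesssim(t/\Lambda)^\kappa\Lambda^N$, that is, $\Lambda\lesssim t$. $\square$

\bigskip\noindent
\textbf{3.2.} We next study the small balls that disconnect an extension domain. Let $Q=Q(z,r)$ with $r\le1$, and let $U$ be a component of $D\setminus\overline Q$. Put
$$
\pi_z(x)=\prod_j(x_j-z_j)^{l_j-1},\qquad h=h_{Q,U}=(1-\varphi_{z,r})\pi_z\chi_U\in C^\infty(D).
$$
Note that $|h(x)|\le\rho(x,z)^M$ and
\begin{equation}\tag{3.2.1}
|\partial_j^{l_j}h|\lesssim r^{M-a_jl_j}\chi_{2Q}.
\end{equation}
Below $\Delta$ stands for $\Delta^{l_j}_{\xi e_j}$ with arbitrary $j$ and $|\xi|\le t^{a_j}$, and $\|\Delta h\|_p$ is the norm in $L_p(D_{l_j\xi e_j})$.

\st{Lemma 3.2.1} We have
$$
t^{-s}\|\Delta h\|_p\lesssim\begin{cases}r^{-\gamma}(t/r)^\eta,&t\le r,\\ t^{-\gamma}(r/t)^{1/p},&t\ge r,\\ R^{-\gamma}(r/R)^{1/p},&t\ge R\ge r,\ U\subset\overline{Q(z,R)}.\end{cases}
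$$

\pf The first bound follows from (3.2.1) and (1.1.3).

By (3.2.1), $\Delta h(x)=0$ unless the segment $[x,x+l_j\xi e_j]$ meets $2Q$. For $t\ge r$, such points $x$ form a set of measure $\lesssim t^{a_j}r^{N-a_j}\le t^N(r/t)$; here we use $N-a_j\ge1$. On this set $|\Delta h|\lesssim t^M$. This gives the second bound.

In the third case one of the nodes $x+i\xi e_j$ must also lie in $\overline{Q(z,R)}$. So the measure is $\lesssim R^N(r/R)$, while $|\Delta h|\lesssim R^M$. $\square$

\st{Proposition 3.2.2} Let $D$ be a bounded extension domain and $\gamma\le0$. There is a constant $C$ such that, for $z\in\partial D$ and $r>0$, at most one component of $D\setminus\overline{Q(z,r)}$ is not contained in $\overline{Q(z,Cr)}$.

\pf Let $U\ne U'$ be components with $R=\sup_U\rho(\cdot,z)\le\sup_{U'}\rho(\cdot,z)$. We must show that $R\lesssim r$, and we may assume $8r\le R\le1$.

Since $D$ is connected, both components adjoin $\overline{Q(z,r)}$. So there are points $x\in U$ and $y\in U'$ at distance $R/2$ from $z$. The function $h=h_{Q(z,r),U}$ equals $\pi_z$ on $D(x,R/4)\subset U$ and vanishes on $D(y,R/4)\subset U'$. Choose $k\ge1$ with $2^{-k}\le R/2<2^{1-k}$. Both sets lie in one ball $Q(x',8\cdot2^{-k})$ with $x'\in X_k$, and $\sup|\pi_z|\gtrsim R^M$ on this ball. By Lemmas 3.1.1 and 1.2.3, $u_k(h)\gtrsim R^{-\gamma}$.

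On the other hand, $v_0(h)\lesssim R^{s-\gamma}$. Since $\gamma\le0$, Lemma 3.2.1 gives $h\in\Bp(D)$ and
$$
v_m(h)\lesssim R^{-\gamma}\bigl(\langle2^mr\rangle^{-\eta_1}+(r/R)^{1/p}\bigr),\qquad m\ge1 .
$$
By (2.1.1) and (1.1.2), $1\lesssim(r/R)^\eps+R^s$. So either $R\lesssim r$ or $R\ge R_0$, where $R_0>0$ is a constant.

In the latter case Lemma 3.1.1 gives $|U|,|U'|\ge c_0$ for a constant $c_0>0$. Fix, once and for all, a compact connected set $K\subset D$ with $|D\setminus K|<c_0$. It meets both $U$ and $U'$, and hence meets $\overline{Q(z,r)}$. Therefore $r\ge\min_K\delta\gtrsim1\ge R$. $\square$

\medskip
Let $\nu_r(x,y)$ be the largest number of balls $Q_i$ of radius $r$ with the following properties: the balls $2Q_i$ are disjoint and contain neither $x$ nor $y$, and for each $i$ the points $x,y$ lie in different components of $D\setminus\overline{Q_i}$.

\st{Proposition 3.2.3} Let $D$ be a bounded extension domain, let $\gamma>0$, and put $\beta=(\gamma-\eps)p'$. Then $\nu_r(x,y)\lesssim(1+\rho(x,y)/r)^\beta$ for all $x,y\in D$ and $r>0$.

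\pf For $r>1$ we have $\nu_r=0$. Fix $r\le1$. Let $H\ge1$ be the least number such that $\nu_r(x,y)\le H(1+\rho(x,y)/r)^\beta$ for all $x,y$. It is finite, because $\nu_r\lesssim r^{-N}$. We bound $H$ independently of $r$.

Let $Q_i=Q(z_i,r)$, $1\le i\le n$, realize $n=\nu_r(x,y)\ge1$. For any points $y_0,\dots,y_b\in D$, all but at most
\begin{equation}\tag{3.2.4}
b+1+\sum_{m=1}^b\nu_r(y_{m-1},y_m)
\end{equation}
of the indices $i$ have the property that these points lie outside $2Q_i$ and in one component of $D\setminus\overline{Q_i}$.

Let $U_i$ be the component of $D\setminus\overline{Q_i}$ containing $y$. Put $h_i=h_{Q_i,U_i}$, $f=\sum_ih_i$ and $\mu=(l_j-1)_j$. Near $x$ we have $f=0$, and near $y$ we have $f=\sum_i\pi_{z_i}$. Hence $\partial^\mu f(y)-\partial^\mu f(x)=\mu!\,n$.

\emph{Moduli of $f$.} Clearly $v_0(f)\lesssim n$. The balls $2Q_i$ are disjoint, so for $t\le r$ the bounds (3.2.1) and (1.1.3) give
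$$
t^{-s}\|\Delta f\|_p\lesssim n^{1/p}r^{-\gamma}(t/r)^\eta.
$$
For $t\ge r$, let $b_t$ be the largest number of the differences $\Delta h_i$ that are nonzero at one point. Each corresponding ball $2Q_i$ meets the segment on which the difference is taken, so $b_t\lesssim(t/r)^N$. If all nodes of the difference lie outside $2Q_i$ and in one component of $D\setminus\overline{Q_i}$, then $\Delta h_i=0$. So (3.2.4) gives $b_t\lesssim H(t/r)^\beta$. Combining the two bounds, with $\tau=1/(2pN)$ we get
$$
b_t^{1/p'}\lesssim H^{(1-\tau)/p'}(t/r)^{\gamma+1/(2p)}.
$$
By H\"older's inequality and Lemma 3.2.1,
$$
t^{-s}\|\Delta f\|_p\lesssim b_t^{1/p'}n^{1/p}t^{-\gamma}(r/t)^{1/p}\lesssim H^{(1-\tau)/p'}n^{1/p}r^{-\gamma}(r/t)^{1/(2p)} .
$$
Thus $f\in\Bp(D)$, and
\begin{equation}\tag{3.2.5}
v_m(f)\lesssim H^{(1-\tau)/p'}n^{1/p}r^{-\gamma}\langle2^mr\rangle^{-\eta_1},\qquad m\ge1.
\end{equation}

\emph{Increment of $\partial^\mu f$.} Put $R=\rho(x,y)$. We have $(a,\mu)=M$ and $a_j\ge1$. By (1.2.2), the series $\sum_k\partial^\mu G_kf$ converges uniformly, its sum on $D$ is $\partial^\mu f$, and
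$$
|\partial^\mu G_kf(y)-\partial^\mu G_kf(x)|\lesssim\min(1,2^kR)\,2^{-k\gamma}u_k(f).
$$
Using (2.1.1), (3.2.5) and, twice, (1.1.2), we obtain
\begin{align*}
n&\lesssim R^\gamma\sum_k\langle2^kR\rangle^{-\min(\gamma,1-\gamma)}u_k(f)\lesssim R^\gamma\sum_m\langle2^mR\rangle^{-\eps}v_m(f)\\
&\lesssim R^\gamma n+H^{(1-\tau)/p'}n^{1/p}(1+R/r)^{\gamma-\eps}.
\end{align*}
If $R$ does not exceed a small constant $R_0$, the first term on the right is absorbed, and $\nu_r(x,y)\lesssim H^{1-\tau}(1+R/r)^\beta$.

Since $D$ is bounded and connected, any two of its points are linked by a bounded number of steps of length at most $R_0$. By (3.2.4), the last bound therefore holds for all $x,y$, with a larger constant. Hence $H\lesssim H^{1-\tau}$, and $H\lesssim1$. $\square$

\section*{\S\,4. A criterion for extension}

\textbf{4.1.} We now combine the two preceding sections.

\st{Theorem 4.1.1} Let $\alpha\in(0,\infty)^d$, $1\le p<\infty$ and $1\le\theta\le\infty$. Let $D\subset\R^d$ be a bounded domain with the separation property, for instance any bounded finitely connected plane domain. Then $D$ is an extension domain if and only if

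\smallskip
$\beta(D)<\gamma p'$, in the case $\gamma>0$;

$D$ is inner uniform and $\kappa(D)>sp$, in the case $\gamma\le0$.

\smallskip\noindent
In particular, the extension property does not depend on $\theta$. When it holds, $E$ is a bounded linear extension operator.

\pf Finitely connected plane domains are covered by Proposition 1.3.2, and sufficiency is Theorem 2.1.1. Let $D$ be an extension domain, let $x,y\in D$, and let $\Gamma$ be the curve given by the separation property, with constant $C_0$.

Suppose that $\gamma\le0$. Theorem 3.1.3 gives $\kappa(D)>sp$. For $z\in\Gamma$, let $w\in\partial D$ be a nearest boundary point and put $r=(C_0+1)\delta(z)$. Either $\overline{Q(w,r)}$ contains $x$ or $y$, or these points lie in different components of $D\setminus\overline{Q(w,r)}$. By Proposition 3.2.2, in both cases one of them is within $Cr$ of $w$. So $\Gamma$ satisfies (1.3.1).

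Suppose that $\gamma>0$. Then $sp>N$, and Theorem 3.1.3 gives $\diam\Gamma\lesssim\lambda(x,y)\lesssim\rho(x,y)$. Given $r>0$, put $r'=2C_0r$. From a set realizing $n(\Gamma,r)$ select $4r'$-separated points $z_i$, at least $c\,n(\Gamma,r)$ in number. Each ball $Q(z_i,r')$ meets every curve joining $x$ and $y$, and at most two of the disjoint balls $Q(z_i,2r')$ contain $x$ or $y$. Hence $n(\Gamma,r)\lesssim1+\nu_{r'}(x,y)$. By Proposition 3.2.3, $\beta(D)\le(\gamma-\eps)p'<\gamma p'$. $\square$

\st{Corollary 4.1.2} Fix $\alpha$.

1) A bounded domain with the separation property is an extension domain for all $p$ and $\theta$ if and only if it is uniform.

2) For any given $p$ and $\theta$, a bounded convex domain in $\R^d$ is an extension domain if and only if it is regular.

\pf Uniform domains satisfy (B) for all $p$. For the converse in 1), choose $p$ with $\gamma\le0$ and $sp\ge N$. Any large $p$ will do if $M\ge s$. Otherwise take $p=N/(s-M)$, which exceeds $1$ by (1.1.1). Then $D$ is inner uniform by Theorem 4.1.1, and $\lambda\lesssim\rho$ by Theorem 3.1.3. Assertion 2) follows from Lemmas 3.1.1 and 1.3.1 and Theorem 2.1.1. $\square$

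\bigskip\noindent
\textbf{4.2.} We conclude with three plane examples. The first two are extension domains, for suitable $p$, that are not uniform and hence not of $\alpha$-type. The third shows that the separation property cannot be dropped from Theorem 4.1.1.

\st{Example 4.2.1} The slit square $D=(-1,1)^2\setminus([0,1)\times\{0\})$ is inner uniform. For $t\le r$ the set $\Sigma(t,r)$ lies in the strip $|x_2|<t^{a_2}$, and for small $r$ it fills a fixed proportion of this strip near $(1/2,0)$. So $\kappa(D)=a_2$. By Theorems 2.1.1 and 3.1.3, $D$ is an extension domain exactly when $\alpha_2p<1$.

\st{Example 4.2.2} Put $c_n=(2^{-na_1},2^{-na_2})$, and let $R_n$ be the open box with opposite corners $c_{n+1}$ and $c_n$. Let $D$ be the union of the boxes $R_n$, $n\ge0$, and of the balls $Q(c_n,4^{-n-1})$, $n\ge1$. This domain is simply connected. It is not inner uniform, because the passage at $c_n$ has size $4^{-n-1}$ and the adjacent boxes have size about $2^{-n}$.

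Join $x,y\in D$ through consecutive pieces of this union. Choose the transition points coordinatewise between $x$ and $y$, and inside each piece use the curve given by its uniformity. Each piece contributes $O(1)$ to $n(\Gamma,r)$, and only $O(1+\log(1+\rho(x,y)/r))$ pieces are large enough to contribute. So $\beta(D)=0$, and $D$ is an extension domain exactly when $\gamma>0$. For $\alpha=(s,s)$ this means $2/p<s<1$. Thus an increase of smoothness can destroy the extension property.

\st{Example 4.2.3} Let $2<p<\infty$, $s=2/p$ and $\alpha=(s,s)$. We construct a domain that is an extension domain for $\theta=1$ but for no $\theta>1$.

We use the classical embedding and trace theorems (see [21]). For $F\in B^\alpha_{p,\theta}(\R^2)$, the map $y\mapsto F(\cdot,y)$ may be taken continuous into $L_p(\R)$, and the numbers
$$
\tau_k(F)=\sup_{|y|\le2^{-k}}\|F(\cdot,y)-F(\cdot,0)\|_{L_p(\R)}
$$
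satisfy $(2^{k(s-1/p)}\tau_k(F))_k\in\ell_\theta$. For $\theta=1$ the function $F$ itself is continuous.

Let $D^+$ and $D^-$ be the open upper and lower halves of $(-1,1)^2$. For a nonempty open set $I\subset(-1,1)$ put $D_I=D^+\cup D^-\cup(I\times\{0\})$. Suppose that $F^\pm\in B^\alpha_{p,\theta}(\R^2)$ and $F^+(\cdot,0)=F^-(\cdot,0)$ almost everywhere on $I$. Then
\begin{equation}\tag{4.2.1}
F^+\chi_{D^+}+F^-\chi_{D^-}\in\Bp(D_I),
\end{equation}
because the vertical segments crossing $I\times\{0\}$ add at most $C2^{-k/p}(\tau_k(F^+)+\tau_k(F^-))$ to $\omega(\cdot,D_I,2^{-k})$.

Let $q_1,q_2,\dots$ be the rational points of $(-1,1)$, let $r_n=2^{-2^n-n-3}$, and put $I=(-1,1)\cap\bigcup_n(q_n-r_n,q_n+r_n)$.

Let $\theta=1$ and $f\in(B^\alpha_{p,1})'(D_I)$. By Theorem 2.1.1, the restrictions of $f$ to $D^\pm$ have continuous extensions $F^\pm\in B^\alpha_{p,1}(\R^2)$. For the same reason $f$ is continuous in small squares centred on $I\times\{0\}$. So $F^+=F^-$ on $I\times\{0\}$, and by density on $(-1,1)\times\{0\}$. By (4.2.1), applied with $(-1,1)$ in place of $I$, the function $f$ belongs to the space on the whole square. Hence it extends.

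Let $\theta>1$. Put
$$
\psi_n=2^{-n}\sum_{i=0}^{2^n-1}\varphi_{(q_n,0),\,2^ir_n},\qquad\psi=\min\Bigl(1,\sum_n\psi_n\Bigr).
$$
Since $sp=N$, (1.1.3) gives $2^{ks}\Omega(\varphi_{z,r},2^{-k})\lesssim\langle2^kr\rangle^{-\eta}$. Hence $\|\psi_n\|\lesssim2^{-n(1-1/\theta)}$. The differences are of first order, so truncation does not increase the norm, and $\psi\in B^\alpha_{p,\theta}(\R^2)$. We have $\psi=1$ near $I\times\{0\}$. Also $\psi(x,\cdot)=0$ for all $x$ outside a set of measure at most $1/4$. By (4.2.1), with $F^+=\varphi_{0,1}-\psi$ and $F^-=0$, the function $(1-\psi)\chi_{D^+}$ belongs to $\Bp(D_I)$. It jumps from $0$ to $1$ across a subset of the horizontal axis of positive length. By the continuity of $y\mapsto F(\cdot,y)$, it has no extension.

\end{document}
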